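# Classical Bose–Einstein condensation by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pettinari proved that the Gibbs states of the classical free Bose field in Dirichlet cubes converge to a one-parameter family of condensed KMS states. We give a short, self-contained proof from one identity and one inequality. The identity is the completion of a square, and its derivative is the KMS condition. The inequality bounds all excited modes at once. The proof applies directly to all test functions in $L^1\cap L^2$. We also give short proofs of the accompanying results on the semiclassical limit and on finite-volume uniqueness.

## 1. The theorem

Fix $\nu\ge3$ and $\beta>0$. Inner products are antilinear in the first argument, $\|\cdot\|$ is the $L^2$ norm, and $\hat f$ is the unitary Fourier transform.

### States and the KMS condition

For a complex inner product space $E$, the classical Weyl algebra $\mathcal W(E)$ is the universal $C^*$-algebra generated by unitaries $W(f)$, $f\in E$, with $W(f)W(g)=W(f+g)$. The $W(f)$ span a dense subspace. Hence a state $\omega$ is determined by $\theta(f)=\omega(W(f))$, and weak* convergence of states is pointwise convergence of $\theta$.

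Every nonnegative quadratic form $q$ on $E$ defines a *Gaussian state* by
$$\theta=e^{-q/2\beta}.$$
Indeed, on each finite-dimensional subspace this is the characteristic function of a Gaussian measure, so it is positive definite. The fields $\Phi(f)$, given by $W(tf)=e^{it\Phi(f)}$, have Gaussian distributions, so the state is analytic.

Let $K:D\to E$ be an operator defined on a subspace $D\subset E$. Following [P], put
$$\{W(f),W(g)\}=\operatorname{Im}\langle g,f\rangle\,W(f+g),\qquad \delta W(f)=i\Phi(iKf)W(f).$$
A state whose $\theta$ is $C^2$ on finite-dimensional subspaces is *weak KMS for $K$* if
$$\omega(\{W(f),W(g)\})=\beta\,\omega\big(W(g)\,\delta W(f)\big)\qquad(f,g\in D).$$
Here $\omega(i\Phi(k)W(u))$ is the directional derivative $\partial_k\theta(u)$. With $u=f+g$ and $\varphi=if$, the condition reads
$$\beta\,\partial_{K\varphi}\theta(u)=-\operatorname{Re}\langle u,\varphi\rangle\,\theta(u)\qquad(u,\varphi\in D).\tag{1}$$

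### The free Bose field

Let $H=-\Delta/2$ on $\mathbb R^\nu$, and let $H_L$ be its Dirichlet realization on $\Lambda_L=(-L,L)^\nu$. The eigenvalues of $H_L$ are $\pi^2|n|^2/(8L^2)$, $n\in\{1,2,\dots\}^\nu$. The lowest eigenvalue and its eigenfunction are
$$e_L=\frac{\nu\pi^2}{8L^2},\qquad u_L(x)=1_{\Lambda_L}(x)\prod_{j=1}^\nu\cos\frac{\pi x_j}{2L},\qquad \|u_L\|^2=L^\nu .$$

Let $X=L^1(\mathbb R^\nu)\cap L^2(\mathbb R^\nu)$, with norm $\|f\|_X=\|f\|_1+\|f\|$. For $f\in X$ put
$$G(f)=\langle f,H^{-1}f\rangle=\int\frac{2|\hat f(p)|^2}{|p|^2}\,dp.$$
Since $\nu\ge3$, splitting the integral at $|p|=1$ gives $G(f)\le C\|f\|_X^2$. Thus $G$ is continuous on $X$.

For $\mu_L<e_L$ and $\alpha\ge0$, let $\omega_L$ and $\omega^\alpha$ be the Gaussian states on $\mathcal W(X)$ with forms
$$q_L(f)=\langle f,(H_L-\mu_L)^{-1}f\rangle,\qquad q(f)=G(f)+2^\nu\beta\alpha\Big|\int f\Big|^2 .$$
In expressions involving $H_L$, functions are first restricted to $\Lambda_L$. On $\mathcal W(L^2(\Lambda_L))$, the state $\omega_L$ is the finite-volume Gibbs state of [P]. Write $\mathcal W_{\rm loc}=\bigcup_L\mathcal W(L^2(\Lambda_L))$, and let $\mathcal S$ be Schwartz space.

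**Theorem 1.** *Suppose that $\mu_L<e_L$ and that, as $L\to\infty$,*
$$\mu_L\to0,\qquad \alpha_L:=\frac1{\beta|\Lambda_L|(e_L-\mu_L)}\to\alpha\in[0,\infty).$$

**(a)** *$\omega_L(A)\to\omega^\alpha(A)$ for every $A\in\mathcal W(X)$. In particular, this holds on $\mathcal W_{\rm loc}$ and on $\mathcal W(\mathcal S)$.*

**(b)** *For every $\alpha$, the analytic state $\omega^\alpha$ is weak KMS for $H$ on $D=\{\varphi\in X:H\varphi\in X\}$. This domain contains $\mathcal S$ and all compactly supported elements of the domain of $H$.*

**(c)** *The state $\omega^\alpha$ on $\mathcal W(\mathcal S)$ is the unique extension by continuity of $\omega^\alpha$ on $\mathcal W_{\rm loc}$. As in [P], continuity refers to $\theta$ and the norm $\|f\|_*=(G(f)+|\int f|^2)^{1/2}$.*

Different values of $\alpha$ give different states, so there is a phase transition at every temperature.

Theorem 1 contains [P, Theorem 4.17], "Phase transitions for classical states". We have corrected two slips in the printed statement.

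* **Normalization.** The condensate term is normalized as in the proof in [P]. The printed statement differs from it by a factor $\beta$.
* **The condition $\mu_L\to0$.** This is announced just before the theorem in [P] but omitted from its statement. It is automatic if $\alpha>0$, since then $e_L-\mu_L=O(L^{-\nu})$. It is also necessary for the conclusion. If it fails, then $\mu_L\le-\varepsilon<0$ along a sequence, and there $q_L(f)\le\|f\|^2/\varepsilon$. But dilations show that $G(f)/\|f\|^2$ is unbounded on $C_c^\infty$.

## 2. Earlier proofs and what is new

The condensed states of the quantum gas are due to Araki and Woods [AW]. Cannon [C] and Lewis and Pulè [LP], the latter using a method of Kac, obtained them as thermodynamic limits. The standard account is [BR, §5.2.5]. König, Vogel and Zass [KVZ] treat the canonical ensemble using Brownian loops.

Pettinari's proof of the classical theorem has two stages.

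1. It proves that $\langle f,H_L^{-1}f\rangle\to G(f)$. This uses strong convergence of bounded functions of $H_L$ and domain monotonicity of Dirichlet heat semigroups, both taken from [BR].
2. It passes from $\mu=0$ to $\mu_L$. It separates subsequences by the sign of $\mu_L$, removes finitely many low modes, and estimates the tail by monotonicity and convexity in $\mu$. It then lets the number of removed modes tend to infinity.

The KMS property and the extension to $\mathcal S$ are checked separately.

The shortest related argument I know is that of De Wilde and Seiringer [DS], who produce condensates by changing the boundary conditions. They obtain stage 1 from a strong resolvent convergence theorem and monotonicity in the domain. They do not treat a positive chemical potential approaching the lowest Dirichlet eigenvalue, which is the source of the condensate here.

**The new contribution is a proof that replaces both stages by a single comparison.** It uses no theorem on operator convergence, no heat kernel, no compactness, no convexity, and no case distinction. Its inputs are the Dirichlet spectrum listed above, basic Fourier analysis, Cauchy–Schwarz and dominated convergence. It also gives convergence on all of $\mathcal W(X)$, where [P] has convergence on $\mathcal W_{\rm loc}$.

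The individual devices are classical. Separating the ground mode is standard for the Bose gas. Completing the square is Dirichlet's principle. Testing a resolvent on vectors $(H-\mu)\varphi$ is the idea behind the core criterion [RS, Theorem VIII.25].

## 3. Proof of Theorem 1

The idea is that subtracting $H\varphi$ from $f$ changes $q_L(f)$ and $q(f)$ by almost the same amount. We may therefore replace $f$ by a function with small $G$, and for such a function only the ground mode matters.

### Step 1. The identity

Let $f\in X$ and $\varphi\in D$. Both sides of $\widehat{H\varphi}=\frac12|p|^2\hat\varphi$ are continuous, so evaluating at $p=0$ gives $\int H\varphi=0$. Expanding the square in $G(f-H\varphi)$ therefore gives
$$q(f)-q(f-H\varphi)=2\operatorname{Re}\langle f,\varphi\rangle-\langle\varphi,H\varphi\rangle.\tag{2}$$
Replace $\varphi$ by $t\varphi$ and differentiate at $t=0$. The result is $\partial_{H\varphi}q(f)=2\operatorname{Re}\langle f,\varphi\rangle$, which is (1) for $\theta=e^{-q/2\beta}$. This proves **(b)**.

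For $\varphi\in C_c^\infty(\Lambda_L)$ we have $H_L\varphi=H\varphi$, and the same expansion gives
$$q_L(f)-q_L\big(f-(H-\mu_L)\varphi\big)=2\operatorname{Re}\langle f,\varphi\rangle-\langle\varphi,(H-\mu_L)\varphi\rangle.\tag{3}$$

### Step 2. The inequality

For $g\in X$, separate the ground mode in the eigenfunction expansion:
$$q_L(g)=2^\nu\beta\alpha_L\Big|\int u_Lg\Big|^2+t_L(g).$$
We claim that the contribution $t_L$ of the excited modes satisfies
$$0\le t_L(g)\le\kappa\,\langle g,H_L^{-1}g\rangle\le\kappa\,G(g),\qquad \kappa=1+\nu/3.\tag{4}$$

Every excited eigenvalue satisfies $\lambda\ge\frac{\nu+3}{\nu}e_L$, so $\lambda-\mu_L>\lambda-e_L\ge\lambda/\kappa$. This gives the first two inequalities.

For the third, let $v=H_L^{-1}g\in H_0^1(\Lambda_L)$, extended by zero. Then $\langle g,v\rangle=\frac12\|\nabla v\|^2$, and Cauchy–Schwarz in Fourier space gives
$$\langle g,v\rangle^2\le G(g)\cdot\tfrac12\|\nabla v\|^2=G(g)\,\langle g,v\rangle .$$

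### Step 3. The limit

Fix $f\in X$ and $\varphi\in C_c^\infty(\mathbb R^\nu)$. Put $r=f-H\varphi$ and $r_L=r+\mu_L\varphi$, so that $r_L\to r$ in $X$. For large $L$, subtracting (2) from (3) gives
$$q_L(f)-q(f)=\mu_L\|\varphi\|^2+2^\nu\beta\left(\alpha_L\Big|\int u_Lr_L\Big|^2-\alpha\Big|\int r\Big|^2\right)+\big(t_L(r_L)-G(r)\big).$$
The first term tends to zero. So does the second, by dominated convergence, because $|u_L|\le1$ and $u_L\to1$ pointwise. By (4), the third lies between $-G(r)$ and $\kappa G(r_L)$. Hence
$$\limsup_{L\to\infty}|q_L(f)-q(f)|\le\kappa\,G(r)=2\kappa\,\Big\||p|^{-1}\hat f-\tfrac12|p|\hat\varphi\Big\|^2.\tag{5}$$

The functions $|p|\hat\varphi$ with $\varphi\in C_c^\infty$ are dense in $L^2$. Indeed, if $w\in L^2$ is orthogonal to all of them, then the inverse Fourier transform of the tempered distribution $|p|w$ vanishes, so $w=0$. The right side of (5) can therefore be made arbitrarily small. Thus $q_L(f)\to q(f)$, which is **(a)**.

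Finally, $q$ is continuous for $\|\cdot\|_*$. For $f\in\mathcal S$ we have $1_{\Lambda_L}f\to f$ in $X$, hence in $\|\cdot\|_*$. This proves **(c)**. ∎

**Remark.** The same proof applies to $\Lambda_L=L\Lambda$ for any bounded connected open set $\Lambda\ni0$, with no boundary regularity. One uses the standard facts that the normalized Dirichlet ground state $\psi$ of $\Lambda$ is simple, bounded, and continuous in $\Lambda$. Take $\kappa=\lambda_2/(\lambda_2-\lambda_1)$, where $\lambda_1<\lambda_2$ are the two lowest eigenvalues. The factor $2^\nu$ in $q$ becomes $|\Lambda|\,|\psi(0)|^2$.

## 4. The semiclassical limit

In [P, Theorem 4.13] the states $\omega^\alpha$ are also obtained as limits of quantum states. We prove this as well, and show that the two limits can be taken jointly.

For $h>0$, let $\mathcal W_h(X)$ be the Weyl algebra with relations
$$W_h(f)W_h(g)=e^{-\frac{ih}2\operatorname{Im}\langle f,g\rangle}W_h(f+g).$$
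The quantization map of [P] is defined on generators by $Q_hW(f)=e^{-h\|f\|^2/4}W_h(f)$. The Araki–Woods states and the quantum Gibbs states are given by
$$\omega_h^a(W_h(f))=\exp\Big(-\tfrac h4\big\langle f,\coth\big(\tfrac{\beta h}2H\big)f\big\rangle-2^{\nu-1}a\Big|\int f\Big|^2\Big),\qquad f\in X,$$
$$\omega_{h,L}(W_h(f))=\exp\Big(-\tfrac h4\big\langle f,\coth\big(\tfrac{\beta h}2(H_L-\mu_L)\big)f\big\rangle\Big),\qquad f\in L^2(\Lambda_L).$$
Here $a=h(\bar\rho-\rho_c)\ge0$ is $h$ times the condensate density. The constant $2^{\nu-1}$ is the one used in the proof of [P, Theorem 4.13]; the printed statement has half of it.

**Theorem 2.** *The map $Q_h$ extends to a unital completely positive map $\mathcal W(X)\to\mathcal W_h(X)$. If $a_h\to\alpha<\infty$ as $h\to0$, then $\omega_h^{a_h}\circ Q_h\to\omega^\alpha$ pointwise on $\mathcal W(X)$.*

*Under the hypotheses of Theorem 1, also $\omega_{h,L}(Q_hA)\to\omega^\alpha(A)$ for every $A\in\mathcal W_{\rm loc}$, as $h\to0$ and $L\to\infty$ at arbitrary relative rates.*

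*Proof.* Represent $\mathcal W_h(X)$ faithfully on a Hilbert space. Let $V(f)$ be the Fock representative of $W_h(\bar f)$, and let $\Omega$ be the vacuum, so that $\langle\Omega,V(f)\Omega\rangle=e^{-h\|f\|^2/4}$.

Complex conjugation reverses the sign of $\operatorname{Im}\langle f,g\rangle$. The phases in the Weyl relations therefore cancel in $W_h(f)\otimes V(f)$, and $\pi(W(f))=W_h(f)\otimes V(f)$ defines a representation of $\mathcal W(X)$. With the isometry $J\xi=\xi\otimes\Omega$, we have
$$J^*\pi(W(f))J=Q_hW(f).$$
Thus $J^*\pi(\cdot)J$ is the required extension, and composition with $Q_h$ sends states to states.

For $x>0$ we have $1/x\le\coth x=1+2/(e^{2x}-1)\le1+1/x$. Hence
$$0\le\frac h4\coth\frac{\beta h\lambda}{2}-\frac1{2\beta\lambda}\le\frac h4\qquad(\lambda>0).$$
By the spectral theorem, both ratios
$$\frac{\omega_h^a(Q_hW(f))}{\omega^a(W(f))}\qquad\text{and}\qquad\frac{\omega_{h,L}(Q_hW(f))}{\omega_L(W(f))}$$
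lie in $[e^{-h\|f\|^2/2},1]$, whatever $a$, $L$ and $\mu_L$ are. The first limit follows because $\omega^a(W(f))$ is continuous in $a$. The second follows from Theorem 1(a). ∎

The auxiliary vacuum is the familiar device for the joint measurement of position and momentum [AK]. It replaces the reduction to finite-dimensional Berezin quantization in [P]. Subtracting $1/x$ from the Bose function is also a step in [DS].

## 5. Uniqueness in finite volume

In [P], the Gibbs state is called *the* weak KMS state for $H_L-\mu_L$. Its uniqueness is derived there through cylindrical measures and theorems of Ammari and Sohinger [AS], under a trace condition. It can be read directly from (1). The characteristic-function form of the KMS condition appears in [AS], and classical KMS states for linear dynamics were studied earlier in [FPV].

**Proposition 3.** *Let $K\ge c>0$ be self-adjoint on a Hilbert space $E$. The Gaussian state with form $\langle f,K^{-1}f\rangle$ is weak KMS for $K$. Every weak KMS state agrees with it on $W(f)$ for $f\in D(K)$. In particular, it is the only weak KMS state whose $\theta$ is norm continuous.*

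*Proof.* Differentiation shows that the Gaussian state satisfies (1). Conversely, for $f\in D(K)$, take $u=tf$ and $\varphi=K^{-1}f$ in (1). This gives
$$\beta\,\frac d{dt}\theta(tf)=-t\,\langle f,K^{-1}f\rangle\,\theta(tf),\qquad\theta(0)=1.$$
Hence $\theta(f)=e^{-\langle f,K^{-1}f\rangle/2\beta}$. The last assertion follows because $D(K)$ is dense. ∎

Continuity is not listed as a hypothesis in [P, Corollary 4.12], but it cannot be dropped when $K$ is unbounded. In that case there is a nonzero real-linear functional $\ell:E\to\mathbb R$ vanishing on $D(K)$. The Gaussian state with form $\langle f,K^{-1}f\rangle+\ell(f)^2$ also satisfies (1), because every directional derivative of $\ell^2$ vanishes on $D(K)$. This does not affect Theorem 1, which concerns the explicit Gibbs states, as does the proof in [P].
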